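# Self-limiting fabrication of exactly one telecom emitter per site in silicon

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum photonic circuits in silicon need exactly one color center at each of many predefined sites. Local implantation succeeds at about 60% of the sites, and the near-unity yields reported in diamond rely on monitoring every site. Here, we show theoretically that a color center can stop its own fabrication. The first center in an isolated silicon island drains the photocarriers needed to activate a second one. A delay between carrier injection and activation amplifies this blockade, so that the single-center yield tends to unity without any measurement. We derive the asymptotically optimal error and find that it equals that of ideal measure-and-stop feedback once a center more than doubles the carrier decay rate. We also determine exactly how much variation in this rate a common pulse sequence tolerates. Including saturation, leakage and random precursor numbers, we obtain yields above 99% for nanosecond-scale example parameters. The results assume carrier-triggered activation, which has yet to be demonstrated for a single center in such an island.

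---

Single G and W centers in silicon emit in the telecom O-band and can be integrated with waveguides and detectors [1–3]. For large circuits, the relevant figure of merit is the yield $Y$, the probability that a chosen site contains exactly one center. Poisson statistics limit it to $1/e\approx37\%$, and a 2026 review still lists this limit as an obstacle to scaling [4].

Hollenbach et al. [5] placed single centers with sub-100-nm precision by local Si implantation. They reported $Y=(62\pm31)\%$ for G centers and $(56\pm28)\%$ for W centers. In their model, every three successful ions produce one center, so a site is good if it receives three to five such ions. The probability of this peaks at a Poisson mean of $60^{1/3}$, where it is 54.7%. No choice of dose brings that mechanism close to unity.

Counting the implanted ions leaves their conversion into emitters random [6]. Higher yields have therefore been obtained by watching each site and stopping when it lights up [7,8]. Laser writing with such feedback produced single nitrogen-vacancy centers at 24 of 25 sites in diamond, a yield of 96% [7]. Silicon color centers can also be activated by laser pulses [9,10], and feedback has been proposed for them [9]. However, it requires detecting a single emitter at every site and addressing the sites individually.

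Here, we analyze a protocol in which all sites receive the same predetermined pulses and nothing is detected. It rests on two known ideas. First, defects can suppress a carrier-driven reaction by consuming the carriers. This slows light-induced degradation in amorphous silicon [11], the closest precedent known to us, and underlies defect-selective photoetching [12]. Second, waiting can discriminate between decay rates, as in kinetic proofreading [13] and single-electron pumps [14]. Our contribution is to combine these ideas at the level of one defect and to establish the attainable yield and its limits. All results are analytical, and their proofs are given in Methods.

## Self-limiting creation of single centers

Each site is a silicon island, tens of nanometers in size, enclosed by an oxide that confines the carriers. The island fixes the position of the emitter. It initially contains dark precursors, for example hydrogen-passivated G centers [9], and $N=0$ active centers. A lone electron–hole pair in this empty island is lost at a rate $\gamma$, which includes recombination at the surface and at the precursors. An active center adds a capture rate $\Gamma$. We call $\delta=\Gamma/\gamma$ the contrast.

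Suppose first that precursors are abundant, the illumination is weak, and the activation rate is proportional to the pair population. The first center then slows activation by the factor $1+\delta$. The highest yield over all exposures is

$$
Y=(1+\delta)^{-1/\delta}. \tag{1}
$$

This exceeds 62% for $\delta\ge3$, but reaching 96% takes $\delta\approx120$.

The need for a large contrast disappears if activation is switched on separately from injection. We consider $M$ cycles, each with three steps.

1. **Pump.** A light pulse injects a Poisson number of pairs with mean $A$ into each island, independently of earlier cycles.
2. **Delay.** The pairs decay for a time $t$, and no new ones appear. A lone pair remains free with probability $e^{-\gamma t}$ if $N=0$ and $e^{-(\gamma+\Gamma)t}$ if $N=1$.
3. **Gate.** A second pulse supplies the activation energy through the surviving pairs. In an empty island, a lone free pair activates one center with probability $p$ and none otherwise. In any island, $k$ free pairs change $N$ with probability at most $kp$.

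All excitations are cleared before the next cycle. For a lone pair, the first center now suppresses activation by $e^{-\Gamma t}$, which can be made arbitrarily small. Activation in empty islands also becomes rare, but more cycles compensate for that.

## Fabrication statistics

To find the cost of this trade, we consider identical islands with abundant precursors, in which the pairs decay and activate centers independently. We call this the independent-pair model. The delay $t_j$ and pump strength $A_j\le A_{\max}$ may be chosen freely in every cycle $j$.

Let $a=pA_{\max}$, and let $\varepsilon_M$ be the infimum of the error $1-Y$ over all sequences of $M$ cycles. For fixed $a$ and $\delta$, as $M\to\infty$,

$$
\varepsilon_M=[1+o(1)]\times
\begin{cases}
\dfrac{(\delta\ln M)^{1+\delta}}{(aM)^{\delta}}, & 0<\delta\le1,\\[2ex]
\dfrac{2}{M}, & \delta>1.
\end{cases} \tag{2}
$$

Thus every nonzero contrast allows the yield to approach unity, although a small contrast requires very many cycles.

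For comparison, consider an ideal controller that reads $N$ without error after each cycle and chooses the next Poisson dose separately for each site. It can stop at any time but cannot erase centers. Its minimum error is also $[2+o(1)]/M$, because one cycle can create two centers. For $\Gamma>\gamma$, **perfect site-by-site measurement therefore gives no advantage at leading order** over one fixed sequence applied to all sites.

## Wafer-scale fabrication with nonidentical sites

Real islands differ from one another. Let their loss rates lie in $[\gamma_-,\gamma_+]$, with spread $\Delta=\gamma_+-\gamma_-$. Let their capture rates be at least $\Gamma$, and let $0<p_-\le p\le p_+$. We now assume only steps 1–3, so several pairs in one island may interact, for instance by Auger recombination or trap saturation.

Choose a fixed delay and the pump strength $A=e^{-(\gamma_-+\Gamma)t}\le1/2$. Every island then obeys

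$$
1-Y\le e^{-L}+5\,\frac{p_+}{p_-}\,L\,e^{-(\Gamma-\Delta)t},
\qquad L=Mp_-Ae^{-A-\gamma_+t}. \tag{3}
$$

If $\Delta<\Gamma$, any target error $\varepsilon$ is reached by taking $L\simeq\ln(2/\varepsilon)$ and a delay of order $\ln(1/\varepsilon)$. The number of cycles is polynomial in $1/\varepsilon$. A wafer with $n_s$ sites then has exactly one center at every site with probability at least $1-n_s\varepsilon$. No island needs to be calibrated individually.

The condition on the spread cannot be weakened. In the independent-pair model, take two islands that differ only in having loss rates $\gamma$ and $\gamma+\Gamma$. For every common pulse sequence, their yields satisfy

$$
\min(Y_\gamma,\,Y_{\gamma+\Gamma})<0.69. \tag{4}
$$

The reason is that the second island, when empty, drains carriers as fast as the first does when occupied. Hence a common sequence can guarantee arbitrarily high yield throughout the stated parameter range **if and only if $\Delta<\Gamma$**.

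## Requirements for single G centers

We next include four imperfections relevant to an experiment.

- **Saturation.** The center holds one excitation at a time. In its ground state it captures at a rate of at least $\Gamma$ whenever a free pair is present. It relaxes at a rate of at least $1/\tau$. Additional losses are arbitrary. We define $\nu=\min(\Gamma,1/\tau)$.
- **Imperfect activation.** An excitation bound to the center may also trigger the gate, so $k$ now counts free and bound excitations. A lone pair in an empty island activates at least one center with probability $p$. With $k$ excitations, $N$ changes with probability at most $kp$ and rises by two or more with probability at most $(kp)^2$.
- **Random precursors.** The probability $p$ varies between islands, has mean $\bar p$, and may be zero.
- **Leakage.** For any history of $N$, the distribution of its next value may deviate from these rules by up to $\beta$ in total variation. We write the average over islands as $\langle\beta\rangle=b\bar pA$. The relative leakage $b$ covers activation or erasure without a trigger, carrier re-emission, and shelving in the metastable triplet of the G center [15].

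For $A\le1/2$ and $\gamma\le\gamma_+$, the wafer-averaged yield satisfies

$$
\begin{aligned}
1-\langle Y\rangle\le{}&\big\langle e^{-Lp/\bar p}\big\rangle
+Le^{\gamma_+t}\left[\frac{e-1}{\sqrt A}\,e^{-(1-\sqrt A)\nu t}+be^{A}\right]\\
&+\bar p\left(1+2Ae^{A+\gamma_+t}\right),
\end{aligned} \tag{5}
$$

where now $L=M\bar pAe^{-A-\gamma_+t}$. If $p$ is proportional to the number of precursors, and these form independently with mean number $\mu$, the first term is at most $\exp[-\mu(1-e^{-L/\mu})]$. Poisson fluctuations of the implantation are therefore suppressed by supplying an excess of precursors.

Table I evaluates Eq. (5) for $1/\nu=10$ ns and $1/\gamma_+=70$ ns. We borrow these time scales from the G-center and background luminescence decays in Ref. [5]. They are illustrative and are not measurements of the island rates.

**Table I.** Lower bounds on the yield from Eq. (5), with $A=0.01$, $\mu=20$ and $\bar p=10^{-5}$.

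| Leakage $b$ | Delay $t$ (ns) | $L$ | Cycles $M$ | Yield at least |
|---|---|---|---|---|
| $10^{-2}$ | 100 | 3 | $1.3\times10^8$ | 78% |
| $10^{-3}$ | 130 | 5 | $3.2\times10^8$ | 95% |
| $10^{-4}$ | 150 | 8 | $6.9\times10^8$ | 99.0% |
| $10^{-6}$ | 210 | 15 | $3.0\times10^9$ | 99.96% |

The first row already exceeds the 62% reported for implantation [5]. The last two exceed the 96% obtained with feedback in diamond [7]. At a cycle rate of 1 MHz, they take about 12 and 51 minutes for all islands in the exposed field. Without the gate, the same time scales give $\delta=7$ and a yield of 74% by Eq. (1).

Two physical requirements remain to be established. The first is a sufficiently clean island. For a cube of side $\ell$ with well-mixed carriers, we estimate $\Gamma\approx\sigma v_{\rm th}/\ell^3$ and a surface loss rate $6S/\ell$. Here $\sigma$ is the capture cross section, $v_{\rm th}$ the thermal velocity and $S$ the surface recombination velocity. With $\ell=50$ nm and $v_{\rm th}=3\times10^6$ cm/s, Table I needs $\sigma\gtrsim4\times10^{-15}$ cm² and $S\lesssim10$ cm/s. The precursors must also be weak recombination centers, which optical darkness alone does not ensure. Islands blocked by a strong dark trap are an additional loss.

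The second requirement is the gate. Carrier-driven defect reactions are well documented [16], and light can activate G centers in hydrogen-treated silicon [9]. One candidate gate is a sub-bandgap pulse that heats the surviving carriers. Seeded infrared absorption has been studied in silicon, though at far higher carrier densities [17]. Another candidate is a voltage pulse that lets a surviving carrier start an avalanche, as in a gated single-photon diode [18]. To our knowledge, neither has been used to activate a single color center. The values of $\bar p$ and $b$ in Table I are therefore targets for an experiment.

## Conclusions

Within the stated kinetic model, carrier drainage by the first color center gives exactly one emitter per site with probability arbitrarily close to one. The protocol uses only global pulses. Its optimal error matches ideal measure-and-stop feedback when $\Gamma>\gamma$, and it tolerates a spread of loss rates exactly when that spread is below $\Gamma$. Equation (5) converts measurable quantities into a lower bound on the yield. A direct test would compare the activation rates of the first and second center in one island. Under weak pumping, their ratio should grow exponentially with the delay until leakage or multipair cycles dominate.

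## Methods

### A. Activation without a gate

Let $X$ be the time-integrated activation rate of an empty island. Integrating over the exposure $s$ at which the first center appears gives

$$
Y=\int_0^Xe^{-s}e^{-(X-s)/(1+\delta)}\,ds
=\frac{1+\delta}{\delta}\left(e^{-X/(1+\delta)}-e^{-X}\right).
$$

This is the textbook expression for the intermediate of two consecutive reactions. Its maximum lies at $X=(1+\delta)\ln(1+\delta)/\delta$ and equals Eq. (1).

### B. Decomposition of the error

Suppose that, for every history, cycle $j$ activates an empty island with probability at least $u_j$ and changes a singly occupied island with probability at most $w_j$. Let $D$ be the probability that the first activation creates more than one center. An island can fail only by remaining empty, by a multiple first activation, or by leaving $N=1$ later. The union bound gives

$$
1-Y\le\prod_{j=1}^M(1-u_j)+D+\sum_{j=1}^Mw_j. \tag{6}
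$$

### C. Optimal pulse sequences

In the independent-pair model, the number of centers added in cycle $j$ is Poisson distributed. Its means for $N=0$ and $N=1$ are, respectively,

$$
x_j=pA_je^{-\gamma t_j},\qquad
y_j=x_je^{-\Gamma t_j}\ge a^{-\delta}x_j^{1+\delta}. \tag{7}
$$

The inequality follows from $e^{-\gamma t_j}\ge x_j/a$. Choosing $A_j=A_{\max}$ gives equality, and any $x_j\in(0,a]$ is then obtained by adjusting $t_j$. We use this choice in both constructions below.

Write $X_j=\sum_{i\le j}x_i$. The island is empty after cycle $j$ with probability $e^{-X_j}$. A Poisson variable of mean $x$ exceeds one with probability at most $x^2/2$, so Eq. (6) becomes

$$
1-Y\le e^{-X_M}+\frac12\sum_je^{-X_{j-1}}x_j^2+\sum_jy_j. \tag{8}
$$

**Lower bound from ideal feedback.** Let $f_M$ be the minimum error of the ideal controller, starting from an empty island. The controller stops at $N=1$ and cannot recover from $N\ge2$. Thus $f_0=1$ and

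$$
1-f_M=\max_{x\ge0}e^{-x}(x+1-f_{M-1})=e^{-f_{M-1}}.
$$

This is the familiar survival recursion of a critical Poisson branching process. The sequence $f_M$ decreases to zero, and $1/(1-e^{-f})-1/f\to1/2$ as $f\to0$. Hence $f_M\sim2/M$. The controller can imitate any fixed sequence by applying $x_j$ or $y_j$ according to $N$. Therefore $\varepsilon_M\ge f_M$.

**Upper bound for $\delta>1$.** Set $K=\lceil M/\ln^3M\rceil$ and label the cycles by $l=M+1-j$. Choose $x_j=2/l$ for $l>K$, and $x_j=2\ln M/K$ in the last $K$ cycles. All these values are below $a$ for large $M$.

The last $K$ cycles ensure $e^{-X_M}\le M^{-2}$. For $l\ge K$,

$$
e^{-X_{j-1}}=\exp\Big(-2\sum_{i=l+1}^M\frac1i\Big)\le\Big(\frac{l+1}{M+1}\Big)^2 .
$$

The second term of Eq. (8) is consequently at most

$$
\frac2M\Big(1+\frac1K\Big)^2+\Big(\frac{K+1}{M+1}\Big)^2\frac{2\ln^2M}{K}
=\frac{2+o(1)}{M}.
$$

The third term is at most

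$$
a^{-\delta}\Big[\sum_{l>K}(2/l)^{1+\delta}+K(2\ln M/K)^{1+\delta}\Big]
=O\big(K^{-\delta}\ln^{1+\delta}M\big),
$$

which is $o(1/M)$ because $\delta>1$. This proves the second line of Eq. (2).

**Upper bound for $\delta\le1$.** Define $E_M=(\delta\ln M)^{1+\delta}(aM)^{-\delta}$ and use the constant value $x=\delta\ln M/M$. The three terms of Eq. (8) are at most $M^{-\delta}$, $x^2/[2(1-e^{-x})]\sim x/2$ and $E_M$. The first two are $o(E_M)$.

**Lower bound for $\delta\le1$.** It suffices to consider sequences with error $\varepsilon\le E_M$. Since $e^{-X_M}\le\varepsilon$, they satisfy $X_M\ge[1-o(1)]\delta\ln M$.

Put $\xi=\sqrt{\ln M}$ and let $J$ be the first cycle with $X_J\ge\xi$. The island is empty before this cycle with probability at least $e^{-\xi}$. Centers are never removed in this model, so

$$
e^{-\xi}\left[1-(1+x_J)e^{-x_J}\right]\le\varepsilon .
$$

Because $E_Me^\xi\to0$, this forces $x_J\le1$ for large $M$. It follows that $X_J\le\xi+1$ and $X_M-X_J\ge[1-o(1)]\delta\ln M$. Equation (7) and Hölder's inequality then give

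$$
Z':=\sum_{j>J}y_j\ge(aM)^{-\delta}(X_M-X_J)^{1+\delta}\ge[1-o(1)]E_M .
$$

After cycle $J$, the island holds exactly one center with probability at least $1-e^{-\xi}-\varepsilon$. It later gains another with probability $1-e^{-Z'}$. Therefore

$$
\varepsilon\ge(1-e^{-\xi}-\varepsilon)(1-e^{-Z'})\ge[1-o(1)]E_M,
$$

which completes the proof of Eq. (2).

### D. Nonidentical islands

To prove Eq. (3), let $m$ be the number of injected pairs. Cycles with $m=1$ give

$$
u_j\ge p_-Ae^{-A-\gamma_+t}=L/M .
$$

The probability that $m\ge2$ and $N$ changes is at most

$$
p_+\mathbb E[m\,\mathbf 1_{m\ge2}]=p_+A(1-e^{-A})\le p_+A^2,
$$

however the pairs interact. Hence $D\le Mp_+A^2$ and

$$
w_j\le p_+Ae^{-(\gamma_-+\Gamma)t}+p_+A^2=2p_+A^2 .
$$

Equation (6) yields

$$
1-Y\le e^{-L}+3Mp_+A^2=e^{-L}+3e^A\frac{p_+}{p_-}Le^{-(\Gamma-\Delta)t}.
$$

Since $3e^{1/2}<5$, Eq. (3) follows.

To prove Eq. (4), let $x_j,y_j$ refer to the island with loss rate $\gamma$. Define $Z=\sum_jy_j$ and the nondecreasing sequence $U_j=\sum_{i\le j}(x_i-y_i)$, with $U_0=0$. Summing over the cycle in which the only center appears gives

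$$
Y_\gamma=\sum_jx_j\exp\Big(-X_j-\sum_{i>j}y_i\Big)=e^{-Z}\sum_jx_je^{-U_j}.
$$

Insert $x_j=y_j+(U_j-U_{j-1})$. The first part of the sum is at most $Z$, and the second is at most $\int_0^\infty e^{-U}dU=1$. Thus $Y_\gamma\le(1+Z)e^{-Z}$.

The other island has mean activation $y_j$ while empty, so $Y_{\gamma+\Gamma}\le1-e^{-Z}$. The first bound is below 0.69 for $Z\ge1.15$, and the second is below 0.69 for $Z\le1.15$.

### E. Saturation, leakage and precursor statistics

First omit leakage and consider an island with one center. Let $h$ be twice the number of free pairs, plus one if the center is excited. Then $k=\lceil h/2\rceil$. Capture and relaxation each reduce $h$ by one, and other losses also reduce it. Whenever $h>0$, a reduction occurs at a rate of at least $\nu$.

Set $\theta=A^{-1/2}\ge\sqrt2$. Define $F=\theta^{h-1}$ for $h\ge1$ and $F=0$ for $h=0$. For $k\ge1$ we have $k\le2^{k-1}$ and $h-1\ge2(k-1)$, so $k\le F$ always. Every reduction of $h$ multiplies $F$ by at most $1/\theta$. Hence

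$$
\frac{d}{dt}\mathbb E F\le-(1-\sqrt A)\,\nu\,\mathbb E F .
$$

Initially $h=2m$, which gives

$$
\mathbb E F(0)=\theta^{-1}e^{-A}\big(e^{A\theta^2}-1\big)=(e-1)\sqrt A\,e^{-A}.
$$

It follows that

$$
w_j\le p\,\mathbb E k(t)\le p\,(e-1)\sqrt A\,e^{-A}e^{-(1-\sqrt A)\nu t}. \tag{9}
$$

In an empty island, activation has probability at least $pAe^{-A-\gamma t}$ per cycle, so $u_j\ge Lp/(M\bar p)$. Multiple activation has probability at most

$$
p^2Ae^{-A-\gamma t}+p^2\,\mathbb E[m^2\mathbf 1_{m\ge2}]
\le p^2\big(Ae^{-A-\gamma t}+2A^2\big).
$$

The ratio of the two bounds limits the conditional probability that the first activation is multiple. Therefore

$$
D\le p\big(1+2Ae^{A+\gamma_+t}\big). \tag{10}
$$

To restore leakage, couple the processes with and without it cycle by cycle. While their histories agree, they separate with probability at most $\beta$ per cycle. Their yields thus differ by at most $M\beta$, whose average is $Lbe^{A+\gamma_+t}$. Substituting Eqs. (9) and (10) into Eq. (6), averaging over the islands and adding this term proves Eq. (5).

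Finally, let the precursor number $n$ be a sum of independent Bernoulli variables with probabilities $q_i$ and $\sum_iq_i=\mu$. If $p=\bar p\,n/\mu$, then

$$
\big\langle e^{-Lp/\bar p}\big\rangle=\prod_i\big[1-q_i(1-e^{-L/\mu})\big]
\le\exp\big[-\mu(1-e^{-L/\mu})\big],
$$

with equality in the Poisson limit.

For the third row of Table I, the contributions from empty islands, incomplete drainage, leakage and multiple activation are below $1.37\times10^{-3}$, $1.61\times10^{-3}$, $6.89\times10^{-3}$ and $1.2\times10^{-5}$. Their sum is below $10^{-2}$. For the fourth row, they are below $2.7\times10^{-5}$, $3.3\times10^{-5}$, $3.05\times10^{-4}$ and $1.5\times10^{-5}$, with a sum below $4\times10^{-4}$.

## References

1. M. Hollenbach et al., Opt. Express **28**, 26111 (2020).
2. W. Redjem et al., Nat. Electron. **3**, 738 (2020).
3. Y. Baron et al., ACS Photonics **9**, 2337 (2022).
4. K. Sandholzer et al., Appl. Phys. Rev. **13**, 021341 (2026); arXiv:2603.02201.
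5. M. Hollenbach et al., Nat. Commun. **13**, 7683 (2022); arXiv:2204.13173. Quoted values refer to the preprint.
6. M. Titze et al., arXiv:2112.02049.
7. Y.-C. Chen et al., Optica **6**, 662 (2019); arXiv:1807.04028.
8. V. Chandrasekaran et al., Adv. Sci. **10**, 2300190 (2023).
9. K. Jhuria et al., Nat. Commun. **15**, 4497 (2024); arXiv:2307.05759.
10. G. Andrini et al., Commun. Mater. **5**, 47 (2024).
11. M. Stutzmann, W. B. Jackson and C. C. Tsai, Phys. Rev. B **32**, 23 (1985).
12. C. Youtsey, L. T. Romano and I. Adesida, Appl. Phys. Lett. **73**, 797 (1998).
13. J. J. Hopfield, Proc. Natl. Acad. Sci. USA **71**, 4135 (1974); J. Ninio, Biochimie **57**, 587 (1975).
14. V. Kashcheyevs and B. Kaestner, Phys. Rev. Lett. **104**, 186805 (2010).
15. P. Udvarhelyi et al., Phys. Rev. Lett. **127**, 196402 (2021).
16. L. C. Kimerling, Solid-State Electron. **21**, 1391 (1978).
17. *Dual-wavelength femtosecond laser-induced low-fluence single-shot damage and ablation of silicon*, arXiv:2402.15884.
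18. S. Cova et al., Appl. Opt. **35**, 1956 (1996).
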